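\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Property (T) in sparse random complexes]{Property (T) in sparse random complexes via Grothendieck's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a criterion for Kazhdan's property (T) that applies to simplicial complexes whose links have bounded average degree and no spectral gap. It comes from applying Grothendieck's inequality to the random fluctuation of each link. We use it to study the Linial--Meshulam complex $Y(n,p)$. Hoffman, Kahle and Paquette proved that its fundamental group is the free product of a Kazhdan group and a free group when $np\ge(1+\delta)\log n$, and they conjectured that a giant Kazhdan factor is born at $np\approx2.7538$. We prove the decomposition whenever $np\to\infty$, and we find a giant Kazhdan subgroup as soon as $np$ exceeds an absolute constant. We also show that there is no nontrivial Kazhdan subgroup when $np\le2.8$. Thus the conjectured scale is right and the conjectured constant is wrong.
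\end{abstract}

\maketitle

\section{Introduction}

\subsection{Property (T) from random links}

A discrete group has {\em property (T)}, or is a {\em Kazhdan group}, if each of its unitary representations with almost invariant vectors has a nonzero invariant vector. Kazhdan groups are finitely generated, their quotients are Kazhdan, and a nontrivial free group is never Kazhdan; see \cite{BHV}.

Suppose we want to know whether the fundamental group of a finite $2$-dimensional simplicial complex has this property. The standard test looks at links. The {\em link} of a vertex $v$ is the graph on the neighbors of $v$ in which $u$ and $w$ are adjacent if $uvw$ is a triangle. \.Zuk's criterion gives property (T) if every link has spectral gap larger than $1/2$. When the links are Erd\H{o}s--R\'enyi graphs, this test can succeed only if their average degree is at least logarithmic. At bounded average degree the links are disconnected, and even their giant components have vanishing gap.

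Spectral methods for community detection meet a similar obstacle. Gu\'edon and Vershynin \cite{GV} got around it by observing that the error $A-\E A$ of a sparse adjacency matrix is still small in the cut norm, and by applying Grothendieck's inequality to this error. The loss of a constant factor then falls on a term that is already small. Here we carry their idea over to group theory. The resulting criterion is deterministic (Theorem~\ref{thm: criterion}). We begin with what it says about random complexes.

\subsection{Random complexes: the giant Kazhdan factor}

The {\em Linial--Meshulam complex} $Y(n,p)$ has the vertex set $[n]=\{1,\ldots,n\}$ and all $\binom n2$ edges, and it contains each triangle independently with probability $p$ \cite{LM}. We write $p=c/n$, where $c$ may depend on $n$. So a typical edge lies in about $c$ triangles. An event holds {\em with high probability} if its probability tends to $1$ as $n\to\infty$.

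Hoffman, Kahle and Paquette \cite{HKP} proved that for $c\ge(1+\delta)\log n$, with high probability $\pi_1(Y)$ is the free product of a Kazhdan group and a free group. The Kazhdan factor is an analog of the giant component of a random graph. In the introduction of \cite{HKP} they raised two problems.
\begin{enumerate}[(a)]
\item Does this decomposition persist for smaller $p$?
\item Is a giant Kazhdan free factor born at $c=c_2\approx2.7538$, the point of the homological phase transition of Linial and Peled \cite{LP}?
\end{enumerate}
They put forward (b) as a conjecture. Our first result answers (a), and it confirms that a giant Kazhdan subgroup exists at bounded $c$.

\begin{theorem}[Giant Kazhdan factor]\label{thm: giant}
There is an absolute constant $C_0$ such that the following holds for $Y\sim Y(n,c/n)$ with $C_0\le c\le n$.
\begin{enumerate}[(i)]
\item With high probability, $Y$ has a connected subcomplex $Z$ on all $n$ vertices such that every vertex has at least $0.9n$ neighbors in $Z$ and $\pi_1(Z)$ has property (T). If $c\le n^{1/3}$, then with high probability the image $G$ of $\pi_1(Z)$ in $\pi_1(Y)$ is infinite.
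\item With probability at least $1-2e^{-c/4}-o(1)$, the complex $Z$ misses at most $e^{-c/4}n^2$ edges, and
$$
\pi_1(Y)=G*F,
$$
where $G$ is the Kazhdan group from (i) and $F$ is a free group of rank at most $e^{-c/4}n^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Free product decomposition]\label{cor: product}
If $np\to\infty$, however slowly, then with high probability the fundamental group of $Y(n,p)$ is the free product of a Kazhdan group and a free group.
\end{corollary}

\subsection{Random complexes: just above the homological threshold}

Since $c_2<2.8$, our second result disproves conjecture (b).

\begin{theorem}[Absence of Kazhdan subgroups]\label{thm: none}
Let $Y\sim Y(n,c/n)$ with $c\le2.8$. With high probability, $\pi_1(Y)$ has an affine isometric action on a Hilbert space such that every finitely generated subgroup with bounded orbits is free. In particular, no nontrivial subgroup of $\pi_1(Y)$ has property (T).
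\end{theorem}

\begin{remark}[The meaning of ``giant'']
Theorem~\ref{thm: none} excludes all nontrivial Kazhdan subgroups, whether or not they are free factors. So (b) fails however one chooses to measure the size of a factor.
\end{remark}

\begin{remark}[What remains open]
Together, the two theorems place the first appearance of a Kazhdan subgroup between $c=2.8$ and $c=C_0$. We do not determine a critical constant, nor do we prove that there is one. Our argument allows $C_0=10^{18}$, and we made no attempt to reduce this value.
\end{remark}

\subsection{Related work}

\subsubsection{Denser complexes: edge degrees are $\Omega(\log n)$}

Linial and Meshulam \cite{LM} showed that the first homology of $Y(n,p)$ modulo $2$ vanishes at $p=2\log n/n$. The whole fundamental group acquires property (T) at the same point \cite{HKP}. Babson, Hoffman and Kahle \cite{BHK} showed that it stays nontrivial and hyperbolic for $p\le n^{-1/2-\varepsilon}$, and Costa and Farber \cite{CF} showed that it is torsion-free for $p\ll n^{-3/5}$. The decomposition in \cite{HKP} rests on the spectral gap of the giant component of an Erd\H{o}s--R\'enyi graph. That paper also shows that the nontrivial spectrum ceases to concentrate at average degree $\frac12\log n$.

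\subsubsection{Sparse complexes: bounded average edge degree}

Newman \cite{Newman} proved that $\pi_1(Y)$ is free with high probability for $c<\gamma_2\approx2.455$, and that it is not free for $c>c_2$. We know of no earlier result that finds a nontrivial Kazhdan subgroup for $c=o(\log n)$, or that excludes one for some $c>c_2$.

For random presentations, the threshold density for property (T) in Gromov's model was recently found by Oppenheim \cite{Oppenheim}, complementing work of Ashcroft \cite{Ashcroft}; see \cite{OO} for the square model. These results concern densities, that is, exponents of the number of relations, and they do not address $Y(n,c/n)$.

\subsubsection{Where the ingredients come from}

The use of Grothendieck's inequality on the random error, and the deviation bound of Section~\ref{s: deviation}, are taken from \cite{GV}. The dual form of the inequality was used to recover spectral bounds on a large part of a single graph in \cite{ACHKRS, LLV}. Cores of sparse graphs were obtained by iterated deletion in \cite{AK, CO}. Our task is to do this in all links at once, when each deletion in one link damages others. The counting in Section~\ref{s: islands} is modeled on the cocycle counting of \cite{LM}.

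The walls in Section~\ref{s: none} are immersed versions of Dunwoody's tracks \cite{Dunwoody}. Walls were used against property (T) in random groups by Ollivier and Wise \cite{OW}, and the idea of steering them is present in \cite{MP}. What we add is a steering rule that makes the turning of walls around a vertex a subcritical percolation.

\subsection{Plan of the paper}

Section~\ref{s: method} outlines both arguments. Section~\ref{s: criterion} derives the criterion for property (T), and Section~\ref{s: deviation} checks its hypothesis for random complexes. Section~\ref{s: excess} contains an elementary lemma on sets of triangles. Theorem~\ref{thm: giant} is proved in Section~\ref{s: giant}, and Theorem~\ref{thm: none} in Section~\ref{s: none}.

\section{Kazhdan subgroups of sparse complexes: an outline of the method}\label{s: method}

Let $A_v$ be the adjacency matrix of the link of $v$, and let $J$ be the all-ones matrix. The error $A_v-\frac cnJ$ has cut norm $O(\sqrt c\,n)$, while $\frac cnJ$ has cut norm $cn$. This estimate fails with exponentially small probability, so it holds in all links simultaneously.

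Grothendieck's inequality now bounds each error, as a quadratic form, by a diagonal matrix whose average entry is $O(\sqrt c)$. The few large entries tell us which edges of the complex obstruct the spectral gap. We delete them, and we go on deleting edges that have lost too many triangles. The same cut norm estimate shows that this cascade stops early. What is left satisfies \.Zuk's criterion.

Next we grow this subcomplex by moves that replace its fundamental group by a quotient. The edges that are never reached form small islands, and a typical island adds only free generators and relations inside the Kazhdan factor.

In the opposite direction, we draw walls in the complex. A wall that crosses an edge $uv$ must continue into every triangle on that edge, turning either around $u$ or around $v$. We send it around $u$ in half of these triangles and around $v$ in the other half. The turning around one fixed vertex then resembles a branching process with mean offspring
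\begin{equation}\label{eq: mean}
\frac{c-1}{2}+\frac{1-e^{-2c}}{4c},
\end{equation}
which is below $0.99$ at $c=2.8$. This makes the walls quasi-convex in the universal cover, and every finitely generated subgroup that is not free has to cross many of them.

\section{Grothendieck's inequality and \.Zuk's criterion}\label{s: criterion}

For a real $n\times n$ matrix $E$, let
$$
\cut E=\max_{x,y\in[-1,1]^n}x^\tran Ey .
$$
This norm is equivalent to the cut norm, and the maximum is attained at sign vectors. Grothendieck's inequality (see \cite{Pisier} or \cite[Section~3]{GV}) implies that $\tr(EP)\le2\cut E$ for every positive semidefinite $P$ whose diagonal entries are at most $1$. We need the dual statement.

\begin{fact}[Grothendieck's inequality, dual form]\label{fact: dual}
For every symmetric matrix $E$ there is a nonnegative diagonal matrix $D$ such that $E\preceq D$ and $\tr D\le2\cut E$.
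\end{fact}

Indeed, minimizing $\tr D$ over nonnegative diagonal $D\succeq E$ is the semidefinite program dual to maximizing $\tr(EP)$ over the matrices $P$ above. Both programs are strictly feasible, so their values are attained and equal.

\begin{theorem}[\.Zuk's criterion \cite{Zuk, BS}]\label{thm: zuk}
Let $Z$ be a finite connected $2$-complex in which every vertex and every edge lies in a triangle. Suppose that in each link, the second largest eigenvalue of the simple random walk, counted with multiplicity, is less than $1/2$. Then $\pi_1(Z)$ has property (T).
\end{theorem}

For a $2$-complex on $[n]$, let $A_v$ be the $n\times n$ matrix whose $(u,w)$ entry is $1$ if $uvw$ is a triangle and $0$ otherwise. Let $\deg(e)$ denote the number of triangles containing the edge $e$.

\begin{theorem}[A criterion in the cut norm]\label{thm: criterion}
Let $n\ge200$, $c>0$ and $\eta=10^{-8}$. Suppose that a $2$-complex on $[n]$ with all $\binom n2$ edges satisfies
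\begin{equation}\label{eq: hypothesis}
\sum_{v=1}^n\cut{A_v-\tfrac cnJ}\le\eta cn^2 .
\end{equation}
Then it has a connected subcomplex $Z$ with at least $0.99n$ vertices such that $\pi_1(Z)$ has property (T), and every vertex of $Z$ is adjacent in $Z$ to all but at most $0.01n$ of the other vertices of $Z$.
\end{theorem}

\begin{proof}
{\em Step 1: irregular edges.} Put $E_v=A_v-\frac cnJ$, and let $D_v$ be given by Fact~\ref{fact: dual}. Write $D_v(u)$ for its diagonal entries. For $u\ne v$ we have $(E_v\one)_u=\deg(uv)-c$. Therefore
$$
\sum_e|\deg(e)-c|\le\tfrac12\eta cn^2,\qquad \sum_{v,u}D_v(u)\le2\eta cn^2 .
$$
Let $B_0$ be the set of edges $uv$ for which one of the numbers $|\deg(uv)-c|$, $D_v(u)$, $D_u(v)$ exceeds $c/10$. Then
\begin{equation}\label{eq: B0}
|B_0|\le25\eta n^2,\qquad \sum_{e\in B_0}\deg(e)\le25.5\,\eta cn^2 .
\end{equation}

{\em Step 2: the cascade.} We enlarge a set $B$ of edges, starting from $B=B_0$. At any moment, let $W$ be the set of vertices incident to at least $0.01n$ edges of $B$. An edge is {\em alive} if it is not in $B$ and has no endpoint in $W$. A triangle is alive if its three edges are, and is {\em dead} otherwise. As long as some alive edge lies in more than $c/10$ dead triangles, we add one such edge to $B$.

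Let $m=\lceil1300\eta n^2\rceil$. During the first $m$ steps,
\begin{equation}\label{eq: W}
|W|\le\frac{200|B|}{n}\le\frac{200(1325\eta n^2+1)}{n}\le0.01n .
\end{equation}
We claim that the process makes fewer than $m$ steps. Otherwise, stop it after step $m$. Let $B_1$ be the set of the $m$ added edges, and let $N_u=\{v:uv\in B_1\}$. Only alive edges were added, so $|N_u|\le0.01n+1\le0.02n$.

Consider the pairs $(e,t)$ in which $e\in B_1$ and $t\supset e$ is a triangle that was dead just before $e$ was added. There are more than $cm/10$ of them. By \eqref{eq: B0}, at most $51\eta cn^2$ pairs have an edge of $t$ in $B_0$. In any other pair, we can write $e=uv$ and $t=uvw$ so that $w\in W$ or $uw\in B_1$. The number of these pairs is thus at most
$$
\sum_u\one_{N_u}^\tran A_u\one_{N_u\cup W}
\le\frac cn\sum_u|N_u|\cdot0.03n+\sum_u\cut{E_u}
\le0.06\,cm+\eta cn^2 .
$$
Hence $0.04m<52\eta n^2$, which contradicts the choice of $m$.

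{\em Step 3: the spectral gap.} When the process ends, let $Z$ consist of the vertices outside $W$ and the alive edges and triangles. The claims about the vertices of $Z$ follow from \eqref{eq: W} and the definition of $W$, and they imply that $Z$ is connected. Every alive edge lies in at most $c/10$ dead triangles, and so in at least $0.8c$ alive ones.

Fix a vertex $v$ of $Z$. Let $N$ be the vertex set of its link in $Z$, and let $A'$ be the adjacency matrix of this link. The restriction of $A_v$ to $N\times N$ exceeds $A'$ by a nonnegative symmetric matrix with row sums at most $c/10$. The operator norm of that matrix is at most $c/10$. So for $x\in\R^N$ with $\sum_ux_u=0$,
$$
x^\tran A'x\le x^\tran E_vx+\frac c{10}\|x\|_2^2
\le\sum_{u\in N}\Big(D_v(u)+\frac c{10}\Big)x_u^2
\le\frac14\sum_{u\in N}(A'\one)_u\,x_u^2 .
$$
In the last step we used $D_v(u)\le c/10$ and $(A'\one)_u\ge0.8c$. By the Courant--Fischer theorem, the second eigenvalue of the random walk on the link is at most $1/4$. Theorem~\ref{thm: zuk} applies.
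\end{proof}

\section{Deviation of the links in the cut norm}\label{s: deviation}

The next lemma is a version of \cite[Lemma~4.1]{GV}, with the same proof.

\begin{lemma}[Deviation of all links]\label{lem: deviation}
Let $n\ge9$ and $2\le c\le n$. With probability at least $1-n4^ne^{-2n}$, the complex $Y(n,c/n)$ satisfies $\cut{A_v-\frac cnJ}\le5\sqrt c\,n$ for all $v$.
\end{lemma}

\begin{proof}
Fix $v$ and $x,y\in\{-1,1\}^n$. The quantity $x^\tran(A_v-\E A_v)y$ is a sum of independent centered terms, one for each triple containing $v$. The terms are bounded by $2$, and their total variance is at most $2cn$. By Bernstein's inequality, the sum exceeds $t=4\sqrt c\,n$ with probability at most
$$
\exp\Big(-\frac{t^2}{4cn+4t/3}\Big)\le e^{-2n}.
$$
Take a union bound over $v,x,y$. Finally, $\E A_v$ and $\frac cnJ$ differ in at most $3n$ entries, which adds at most $3c\le\sqrt c\,n$ to the norm.
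\end{proof}

\section{The excess of a set of triangles}\label{s: excess}

To a triangle $t=\{u<v<w\}\subset[n]$ we assign the vector $\theta_t\in\R^n$ whose coordinates $u,v,w$ equal $w-v$, $u-w$, $v-u$ respectively, and whose other coordinates vanish. The {\em excess} $\xi(T)$ of a set $T$ of triangles is the dimension of the space of linear relations among the vectors $\theta_t$, $t\in T$. It is monotone in $T$. We call $T$ {\em independent} if $\xi(T)=0$.

A {\em gallery order} on $T$ is an ordering in which each triangle after the first shares an edge with an earlier one. If there is one, we call $T$ {\em connected}. In that case, any gallery order on a subset of $T$ can be continued to one on $T$. A triangle is {\em exceptional} in a gallery order if each of its vertices belongs to an earlier triangle. A {\em wheel} with center $v$ is the set of triangles given by a cycle in the link of $v$. The center is the only vertex common to all of them.

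\begin{lemma}[Excess]\label{lem: excess}
\begin{enumerate}[(i)]
\item If $T$ is nonempty and connected, with vertex set $V(T)$, then $\xi(T)=|T|-|V(T)|+2$. In any gallery order, exactly $\xi(T)$ triangles are exceptional, and the others form an independent set.
\item If $\xi(T)\le1$, then $T$ contains at most one wheel. If $\xi(T)\le2$, then the wheels in $T$ have at most four different centers.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $|V(T)|-2$ non-exceptional triangles. Their vectors are linearly independent, since each involves a new coordinate. The rank cannot be larger, because all $\theta_t$ are supported on $V(T)$ and orthogonal to both $(1,\ldots,1)$ and $(1,2,\ldots,n)$.

(ii) By (i), a wheel has excess $1$ and becomes independent when any triangle is removed. So it is the exact support of a relation, and different wheels give non-proportional relations. This proves the first claim. Now suppose that $\xi(T)\le2$ and that five wheels in $T$ have different centers. Take a triangle $t$ in one of them. The coefficient of $t$ is a nonzero linear functional on the space of relations, so it vanishes on at most one of the five. Then $t$ contains four centers, which is impossible.
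\end{proof}

\section{The giant Kazhdan factor: proof of Theorem~\ref{thm: giant}}\label{s: giant}

In this section $c\ge C_0=10^{18}$.

\subsection{Growing the Kazhdan subcomplex}

\begin{lemma}[A spanning Kazhdan subcomplex]\label{lem: spanning}
With high probability, $Y$ has a connected subcomplex $Z$ on all $n$ vertices such that $\pi_1(Z)$ has property (T), every vertex has at least $0.9n$ neighbors in $Z$, and every triangle of $Y$ with at least two edges in $Z$ belongs to $Z$.
\end{lemma}

\begin{proof}
We may assume that $Y$ contains two independent copies $Y',Y''$ of $Y(n,p/2)$. Since $5/\sqrt{c/2}\le10^{-8}$, Lemma~\ref{lem: deviation} shows that with high probability $Y'$ satisfies \eqref{eq: hypothesis} with $c/2$ in place of $c$. Let $Z_1\subset Y'$ be given by Theorem~\ref{thm: criterion}, and let $V_1$ be its vertex set.

For $w\notin V_1$, let $\Gamma_w$ be the graph on $V_1$ formed by the edges $uv$ of $Z_1$ such that $uvw\in Y''$. Suppose that all its components have fewer than $0.9n$ vertices. Then they can be grouped into two parts with at least $0.09n$ vertices each. The larger part has at least $0.495n$ vertices, so at least $0.09n\cdot0.48n\ge0.04n^2$ edges of $Z_1$ join the two parts. None of these edges is in $\Gamma_w$. Given $Y'$, the probability that this happens for some $w$ and some partition is at most $n2^ne^{-0.02cn}=o(1)$.

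So for each $w\notin V_1$ we can add to $Z_1$ the cone with apex $w$ over a component of $\Gamma_w$ with at least $0.9n$ vertices. By van Kampen's theorem, attaching a cone over a connected subcomplex replaces the fundamental group by a quotient. Every vertex now has at least $0.9n$ neighbors.

Finally, while some unused triangle of $Y$ has at least two edges in the current complex, add it together with its third edge. Such a move either preserves the homotopy type or attaches a $2$-cell. Property (T) survives all these operations.
\end{proof}

\subsection{The remaining edges}\label{s: islands}

For a set $S$ of edges, let $T(S)$ be the set of triangles of $Y$ having an edge in $S$. Let $I(S)$ be the bipartite incidence graph between $S$ and $T(S)$. We call a nonempty set $S$ an {\em island} if $I(S)$ is connected, no triangle of $Y$ has exactly one edge in $S$, and every vertex lies on at most $0.1n$ edges of $S$.

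Let $U$ be the set of edges missing from the complex $Z$ of Lemma~\ref{lem: spanning}. The components of $I(U)$ partition $U$ into islands.

\begin{lemma}[Counting islands]\label{lem: islands}
The expected sum of the sizes of all islands is at most $e^{-c/2}n^2$. The expected number of islands $S$ with $\xi(T(S))\ge2$ is at most $e^{-c/2}$.
\end{lemma}

\begin{proof}
List the $m$ edges of an island $S$ by breadth-first search from a root edge. To process an edge $e$, go through the triangles on $e$ that have unlisted edges in $S$, and list these edges (one or two per triangle) as children of $e$. Suppose that $k\le m$ triangles are used. They are distinct, and each has at least two edges in $S$.

The search is determined by the following data: the root; a rooted plane tree with $m$ nodes; for each child, the endpoint it shares with its parent; for each child, whether it comes from the same triangle as its previous sibling; and the third vertex of each of the $k$ triangles. Apart from the last item, there are at most $n^216^m$ choices. The last item has at most $n^k$ choices, and the $k$ triangles are present with probability $p^k$.

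By the degree condition, at least $m(n-2-0.2n)\ge0.7mn$ triples contain exactly one edge of $S$, and all of them must be absent from $Y$. So the expected number of islands of size $m$ is at most
\begin{equation}\label{eq: islands}
n^2(16c)^me^{-0.7cm}\le n^2e^{-0.6cm}.
\end{equation}
Multiplying by $m$ and summing gives the first claim.

The $k$ used triangles, followed by the rest of $T(S)$, form a gallery order. If $\xi(T(S))\ge2$, at least two triangles are exceptional, and we add the first two to our data. Note that $S$ spans at most $m+1$ vertices, which include all vertices of $T(S)$. For an exceptional used triangle, we specify its position and choose its third vertex among at most $m+1$ vertices instead of $n$. For an unused triangle, we have at most $(m+1)^3$ choices and gain a factor $p$ in the probability. Thus each of the two triangles multiplies \eqref{eq: islands} by at most $2c(m+1)^3/n$. The expected number in question is at most
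$$
\sum_{m\ge1}4c^2(m+1)^6e^{-0.6cm}\le e^{-c/2}.\qedhere
$$
\end{proof}

\begin{lemma}[Islands of small excess give a free product]\label{lem: product}
Suppose that every island $S$ satisfies $\xi(T(S))\le1$. Then $\pi_1(Y)=G*F$, where $G$ is the image of $\pi_1(Z)$ and $F$ is free of rank at most $|U|$.
\end{lemma}

\begin{proof}
Let $S\subset U$ be one of the islands, and consider a cycle $e_1,t_1,\ldots,e_k,t_k$ in $I(S)$. In passing from $e_i$ to $e_{i+1}$, one endpoint leaves and one enters. If no vertex were common to all $e_i$, then each vertex of $t_1,\ldots,t_k$ would enter at some step. These triangles would span at most $k$ vertices and have excess at least $2$. So they form a wheel with spokes $e_1,\ldots,e_k$. By Lemma~\ref{lem: excess}(ii), $I(S)$ has at most one cycle.

As long as an edge of $U$ lies in exactly one remaining triangle, delete both. This preserves the homotopy type. At the end, every node that is left in $I(S)$ and is not isolated has degree at least two. So what is left of $I(S)$ consists of isolated edges of $S$ and possibly one cycle. That cycle is a wheel whose rim lies in $Z$ and whose spokes lie in no other remaining triangle.

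Such a wheel is a disc attached along its rim, with its center identified with a vertex of $Z$. Up to homotopy, this identification adds a circle. Therefore $Y$ is homotopy equivalent to the wedge of at most $|U|$ circles with a complex obtained from $Z$ by attaching discs. The conclusion follows from van Kampen's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: giant} and Corollary~\ref{cor: product}]
Take $Z$ from Lemma~\ref{lem: spanning}. The group $G$ is Kazhdan, being a quotient of $\pi_1(Z)$. Part (ii) follows from Lemma~\ref{lem: islands}, Markov's inequality and Lemma~\ref{lem: product}. The corollary is immediate from (ii).

It remains to show that $G$ is infinite when $p\le n^{-2/3}$. Let $Y^+$ be the union of $Y$ and an independent copy of $Y(n,n^{-2/3})$. The endpoints of each edge of $U$ have at least $0.7n$ common neighbors in $Z$. So with high probability each such edge lies in a triangle of $Y^+$ whose other two edges are in $Z$. Then $G$ maps onto $\pi_1(Y^+)$. The parameter of $Y^+$ is at most $2n^{-2/3}$, so with high probability $\pi_1(Y^+)$ is nontrivial \cite{BHK} and torsion-free \cite{CF}. Hence $G$ is infinite.
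\end{proof}

\section{Absence of Kazhdan subgroups: proof of Theorem~\ref{thm: none}}\label{s: none}

In this section $c\le2.8$. Let $X$ be the universal cover of $Y$, and let $d$ be the path metric on its $1$-skeleton. We rely on the following known result.

\begin{theorem}[Uniform isoperimetric inequality \cite{BHK, CF}]\label{thm: iso}
There is an absolute constant $\kappa$ such that for $p\le n^{-2/3}$, with high probability every null-homotopic closed walk of length $\ell$ in $Y(n,p)$ has a simplicial filling with at most $\kappa\ell$ triangles.
\end{theorem}

In particular, such a walk is the boundary, modulo $2$, of a set of at most $\kappa\ell$ triangles. A linear isoperimetric inequality also makes $X$ Gromov hyperbolic, with a constant depending only on $\kappa$ \cite[Chapter~III.H]{BH}. The local-to-global principle and the stability of quasi-geodesics \cite[Chapter~3]{CDP} then give the following.

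\begin{fact}[Local quasi-geodesics]\label{fact: taut}
There are positive integers $L_0,\lambda,\Delta$, depending only on $\kappa$, with this property. Call a walk $(x_i)$ in $X$ {\em taut} if $d(x_i,x_j)\ge|i-j|/2-6$ whenever $|i-j|\le L_0$. Then every taut walk satisfies
\begin{equation}\label{eq: taut}
|i-j|\le\lambda\big(d(x_i,x_j)+1\big)\quad\text{for all }i,j.
\end{equation}
If two finite taut walks start within distance $1$ of each other and end within distance $1$ of each other, then each vertex of one is within distance $\Delta$ of a vertex of the other.
\end{fact}

We may assume that $\kappa$ is a positive integer and that $L_0\ge2\lambda$. Fix the absolute constants
\begin{gather*}
\ell_0=(\lambda+1)(4\Delta+3),\qquad R_1=61L_0+100,\qquad R_2=(4\kappa+61)(\ell_0+L_0),\\
R_3=R_2(2R_2+71)+35,\qquad R=3R_1+2R_3 .
\end{gather*}

\subsection{Splitting the links}

For each edge $e$, divide the triangles containing $e$ into two {\em classes}, labeled $0$ and $1$, whose sizes differ by at most one. We do this uniformly at random, independently for different edges.

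At a vertex $u$, join two triangles if they share an edge $ua$ and lie in the same class of that edge. The components so obtained are the {\em clusters} at $u$. Equivalently, replace each vertex of the link of $u$ by two copies, one carrying each class of its edges. The clusters are the edge sets of the components of this {\em split link}.

\begin{lemma}[Clusters are small]\label{lem: clusters}
With high probability, every edge lies in at most $\log n$ triangles and every cluster has at most $2\log^3n$ triangles.
\end{lemma}

\begin{proof}
The first claim follows from the binomial tail bound. For the second, fix $u$ and a copy of a vertex $a_0$ of its link, which we call the root. Let $m=\lceil\log^2n\rceil$. To {\em process} a vertex of the link is to reveal its edges and their classes. We process $a_0$ first. Given processed vertices $a_0,\ldots,a_{j-1}$, let $C_{j-1}$ be the component of the root among their copies. If some edge leads from a copy in $C_{j-1}$ to an unprocessed vertex, choose such an edge $g_j$ and process its new endpoint $a_j$. If not, we have found the whole component. It suffices to show that, with probability $1-o(n^{-2})$, either the search ends before step $m$ or some degree exceeds $\log n$.

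Call step $j\ge1$ {\em normal} if $g_j$ is the only edge from $a_j$ to $a_0,\ldots,a_{j-1}$. This is known before $a_j$ is processed. At a normal step, let $X_j$ be the number of other edges in the class of $g_j$ at $a_j$. Otherwise, or if the search has ended, let $X_j=0$. If a normal step reveals $N$ new edges, then $X_j\le N$, and the conditional mean of $X_j$ is
$$
\frac{N-1}2+\frac{\one_{\{N\text{ even}\}}}{2(N+1)}.
$$
This function of $N$ is nondecreasing, and given the past, $N$ is stochastically dominated by $\mathrm{Bin}(n,2.8/n)$. The expectation of the function under this binomial law tends to the value of \eqref{eq: mean} at $c=2.8$. So for large $n$, the mean of $X_j$ given the past is at most $0.99$, and that of $e^{X_j}$ is bounded. Hence for a small absolute constant $s>0$, the mean of $e^{sX_j}$ given the past is at most $e^{0.995s}$. Markov's inequality gives
\begin{equation}\label{eq: chernoff}
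\mathbb P\Big\{\sum_{j=1}^mX_j\ge0.999m\Big\}\le e^{-0.004sm}=o(n^{-2}).
\end{equation}

While all degrees are at most $\log n$, the first $m$ steps see $O(\log^3n)$ vertices. The cycle rank of the revealed graph grows only when we test a pair of vertices already seen and find an edge. So it reaches $3$ with probability $O\big((p\log^6n)^3\big)=o(n^{-2})$.

Suppose that the search makes $m$ steps, the degrees are at most $\log n$, and the cycle rank is at most $2$. Then at most two steps are not normal. Moreover, at most two vertices have both copies in $C_m$, since identifying two vertices of a connected graph raises its cycle rank. Each $g_j$ issues from the root, or from the copy of some $a_i$ that carries $g_i$, or from one of at most two further copies. Therefore $m\le\sum_jX_j+5\log n$. For large $n$ this implies the event in \eqref{eq: chernoff}.
\end{proof}

Declare two edges of $Y$ adjacent if each is an edge of some triangle in one and the same cluster. Let $\rho$ be the resulting graph distance on edges, possibly infinite. Edges of a common triangle are at distance at most $1$. Let $\BB_r(e)$ be the set of triangles that have an edge within distance $r$ of $e$. This set is connected.

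\begin{lemma}[Balls have small excess]\label{lem: balls}
With high probability, $\xi(\BB_R(e))\le2$ for every edge $e$.
\end{lemma}

\begin{proof}
To {\em query} an edge is to test, one at a time, all untested triples containing it, and then to reveal its classes. A cluster at $u$ can be explored from any of its triangles by querying its edges through $u$. So breadth-first search reveals exactly $\BB_R(e)$ by querying the edges within distance $R$ of $e$. Each queried edge other than $e$ lies in a triangle already revealed.

On the event of Lemma~\ref{lem: clusters}, this search sees at most $N=(\log n)^{5R+2}$ vertices if $n$ is large. We abort it if it sees more. It then tests at most $N^3$ triples whose three vertices have already been seen. Each test succeeds with conditional probability $p$, and by Lemma~\ref{lem: excess}(i) the excess is the number of successes. Three successes have probability at most $(N^3p)^3=o(n^{-2})$. Take a union bound over $e$.
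\end{proof}

From now on we assume the conclusions of Theorem~\ref{thm: iso} and Lemma~\ref{lem: balls}. The rest of the argument is deterministic.

\subsection{The walls}

First we set aside the places that walls must avoid. Order all triangles linearly. For each nonzero linear relation supported in some ball $\BB_{R_1}(e)$, {\em mark} the last triangle of its support.

\begin{lemma}[Blocked edges]\label{lem: blocked}
The unmarked triangles in any ball $\BB_{R_1}(e)$ form an independent set. There is a set $\Phi$ of edges such that
\begin{enumerate}[(i)]
\item $\Phi$ contains all edges of marked triangles;
\item no triangle of $Y$ has exactly two edges in $\Phi$;
\item at most $30$ edges of $\Phi$ lie within distance $90$ of any given edge.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds by construction. Each marked triangle in $\BB_{R_1}(e)$ comes from a relation supported in $\BB_{3R_1+1}(e)$. Relations with different last triangles are linearly independent. So by Lemma~\ref{lem: balls}, $\BB_{R_1}(e)$ contains at most two marked triangles.

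Consequently, the marked triangles fall into groups of size at most two, such that edges from different groups are at distance greater than $20$. For each group, start with its edges and repeatedly add the third edge of any triangle that has two edges in the set. No vertex is added, so we end with at most $15$ edges. At most $9$ of them were added, and hence all are within distance $9$ of the original ones.

Let $\Phi$ be the union of these sets. Different sets are at distance at least $3$, so no triangle meets two of them, and (ii) holds. An edge of $\Phi$ within distance $90$ of $e$ comes from a group that meets $\BB_{R_1}(e)$. This gives (iii).
\end{proof}

On every edge $e\notin\Phi$ we place two {\em points}, $(e,0)$ and $(e,1)$. Inside each triangle we pair up the points by {\em arcs}. An arc joins points on two different edges, and the common vertex of these edges is its {\em pivot}.
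\begin{itemize}
\item Let $t$ have no edge in $\Phi$. On its edge $e=\{u<v\}$, direct the point $(e,i)$ to $u$ if $t$ lies in class $i$ of $e$, and to $v$ otherwise. For each vertex of $t$, join the two points directed to it.
\item Let $t=uvw$ have only the edge $vw$ in $\Phi$. Join $(uv,i)$ to $(uw,i)$ for $i=0,1$. We call such a triangle {\em forced}.
\end{itemize}
The other triangles, which include the marked ones, carry no points. Thus each point has exactly one arc in each triangle on its edge. If two arcs in unforced triangles share a point and have the same pivot $u$, then their triangles lie in the same cluster at $u$.

Lift the points and arcs to $X$. A {\em wall} is a connected component of the lifted graph. For a wall $\Lambda$, the number of its points on an edge defines a $1$-cochain modulo $2$. It is a cocycle, since the arcs pair up the points in each triangle. As $X$ is simply connected, it is the coboundary of a function $\chi_\Lambda$ from the vertices of $X$ to $\{0,1\}$, unique up to complementation. Put
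\begin{equation}\label{eq: wall metric}
d_W(x,y)=\sum_\Lambda\big(\chi_\Lambda(x)-\chi_\Lambda(y)\big)^2\le2d(x,y).
\end{equation}
This pseudometric is invariant under $\pi_1(Y)$ and is the square of a Hilbert distance. Hence there is an affine isometric action of $\pi_1(Y)$ on a Hilbert space in which $g$ moves the origin by $d_W(x,gx)^{1/2}$, where $x$ is a fixed vertex \cite[Section~2.10]{BHV}.

\subsection{Walls are quasi-convex}

Consider a path in a wall that never uses the same arc twice in succession. It crosses edges $e_0,\ldots,e_k$ and triangles $t_1,\ldots,t_k$, where $e_{j-1}\ne e_j$ are edges of $t_j$ and $t_{j+1}\ne t_j$. Cut the path into maximal {\em runs} of arcs with a common pivot, and let the pivots be $u_1,\ldots,u_L$. The edge between runs $i$ and $i+1$ is $u_iu_{i+1}$. Write $e_0=u_0u_1$ and $e_k=u_Lu_{L+1}$. We call the walk $u_0,u_1,\ldots,u_{L+1}$ the {\em spine} of the path. For edges of $X$, the distance $\rho$ refers to their images in $Y$.

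\begin{lemma}[Spines are taut]\label{lem: spine}
Consecutive edges of a spine are at $\rho$-distance at most $61$. If $L+1\le L_0$, the vertices of the spine are distinct. Every spine is taut.
\end{lemma}

\begin{proof}
We project the path to $Y$ and keep the same notation.

{\em Step 1: a single run.} A run with pivot $u$ is a non-backtracking walk in the link of $u$. Each stretch of consecutive unforced triangles in it lies in one cluster. Suppose that it passes through forced triangles $31$ times, and stop it there. All edges of the triangles passed so far are within distance $62$ of the initial edge. These triangles are unmarked, so they are independent and contain no wheel. The walk in the link is therefore a simple path. Its forced triangles then contribute $31$ different edges of $\Phi$, against Lemma~\ref{lem: blocked}(iii). So a run has at most $30$ forced triangles, and all edges of its triangles are within distance $61$ of its initial edge.

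{\em Step 2: a short path is a strip.} Let $L+1\le L_0$. By Step 1, the set $T=\{t_1,\ldots,t_k\}$ lies in $\BB_{R_1}(e_0)$, so it is independent. We claim that each $t_j$ brings a new vertex. Suppose this holds up to $t_{j-1}$. The edge $e_{j-1}$ contains the newest vertex, so it lies in none of $t_1,\ldots,t_{j-2}$. Hence $t_j$ differs from all earlier triangles, and it is not exceptional by Lemma~\ref{lem: excess}(i). This proves the claim, and with it the second assertion.

Define a height function on $V(T)$ by $h(u_i)=i$, and by $h=i$ at the other vertices brought by run $i$. The triangles of run $i$ have heights in $[i-1,i+1]$. So $h$ changes by at most $2$ along every edge of $T$.

{\em Step 3: no shortcuts.} Still assuming $L+1\le L_0$, let $\sigma$ be the spine and let $\sigma'$ be the projection of a geodesic of $X$ with the same endpoints. By Theorem~\ref{thm: iso}, $\sigma+\sigma'=\partial z$ modulo $2$ for a set $z$ of at most $2\kappa L_0$ triangles.

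Let $Q^+$ be the connected component of $T\cup z$ that contains $T$. It lies in $\BB_R(e_0)$. In a gallery order beginning with $T$, it has at most two exceptional triangles, and they are not in $T$. Remove them, and let $Q$ be the component of $T$ in what remains. Then $Q$ is independent, so it can be built from $T$ by attaching triangles that each bring a new vertex. Give each new vertex the height of one of its two neighbors. Now $h$ changes by at most $2$ along every edge of $Q$.

Consider the chain
$$
\tau=\sigma+\partial(z\cap Q)=\sigma'+\partial(z\setminus Q)\pmod 2 .
$$
By the first expression, $\tau$ consists of edges of $Q$ and has boundary $u_0+u_{L+1}$. It contains a path between these two vertices, so it has at least $(L+1)/2$ edges. A triangle of $z\setminus Q$ with an edge in $Q$ must be one of the removed triangles. So by the second expression, $\tau$ has at most $|\sigma'|+6$ edges. We conclude that $|\sigma'|\ge(L+1)/2-6$.

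Every subwalk of a spine with at least two edges is itself a spine. Tautness follows.
\end{proof}

\subsection{Walks that cross many walls}

A walk in $Y$ with successive edges $f_1,f_2,\ldots$ is {\em scattered} if no $f_i$ lies in $\Phi$ and
$$
\rho(f_i,f_j)>R_2\quad\text{whenever }0<|i-j|\le R_2 .
$$

\begin{lemma}[Scattered walks escape]\label{lem: escape}
If $x_0,x_1,\ldots$ is a lift to $X$ of a scattered walk, then $d_W(x_0,x_k)=2k$ for all $k$.
\end{lemma}

\begin{proof}
We start with an observation:
\begin{itemize}
\item[$(*)$] In a closed walk of length $\ell$ in $X$, every step has another step within $\rho$-distance $\kappa\ell$.
\end{itemize}
To see this, project the walk to $Y$. If the edge $f$ of the step is used more than once, we are done. Otherwise $f\in\partial z$, where $z$ is a set of at most $\kappa\ell$ triangles whose boundary modulo $2$ is the walk. Different components of $z$ share no edge. So the boundary of the component that meets $f$ is a cycle contained in $\partial z$, and it has an edge besides $f$. This proves $(*)$.

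Take at most $L_0$ consecutive steps of $(x_i)$ and close them up by a geodesic. By $(*)$, each of them is within distance $2\kappa L_0$ of another step. Since $R_2\ge4\kappa L_0$, these other steps lie on the geodesic and are all different. Thus each such piece of $(x_i)$ is geodesic, and $(x_i)$ is taut. Its edges are distinct: by \eqref{eq: taut} a repetition would occur within $2\lambda\le R_2$ steps, which a scattered walk does not allow.

The first $k$ edges therefore carry $2k$ points, and it suffices to show that these lie in different walls. Suppose that two of them, on steps $i\le j$, lie in one wall. Join them by a shortest path in that wall. Its spine $u_0,\ldots,u_{L+1}$ is taut, and its first and last edges are those of steps $i$ and $j$.

If $i=j$, then \eqref{eq: taut} gives $L+1\le2\lambda\le L_0$. By Lemma~\ref{lem: spine} the vertices of the spine are distinct, so its first and last edges cannot coincide.

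If $0<j-i\le2\Delta$, then $L+1\le\lambda(2\Delta+2)\le\ell_0$. Hence $\rho(f_i,f_j)\le61\ell_0\le R_2$, which is impossible for a scattered walk.

Finally, let $j-i>2\Delta$. Take the $2\Delta+2$ steps starting with step $i$. By Fact~\ref{fact: taut}, the two ends of this piece can be joined to the spine by two connecting walks of length at most $\Delta$. By \eqref{eq: taut}, the part of the spine between them has length at most $\lambda(4\Delta+3)$. We obtain a closed walk of length at most $\ell_0$. By $(*)$, each of our $2\Delta+2$ steps is within distance $\kappa\ell_0$ of a step on a connecting walk or on this part of the spine. The latter has $\rho$-diameter at most $61\ell_0$, and $R_2\ge(2\kappa+61)\ell_0$. So the spine serves at most one of our steps, and each connecting step serves at most one. This gives $2\Delta+2\le2\Delta+1$, a contradiction.
\end{proof}

It remains to find scattered walks in subgroups. An {\em immersion} is a simplicial map that is injective on every set formed by a vertex and its neighbors.

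\begin{lemma}[Finding a scattered walk]\label{lem: find}
Let $H\le\pi_1(Y)$ be finitely generated and not free. Then a finite subcomplex of the cover $Y_H=H\backslash X$ contains an infinite walk whose image in $Y$ is scattered.
\end{lemma}

\begin{proof}
{\em Step 1: a minimal complex.} Exhaust $Y_H$ by finite connected subcomplexes $K_1\subset K_2\subset\cdots$, with $\pi_1(K_1)$ mapping onto $H$. Let $H_j$ be the image of $\pi_1(K_1)$ in $\pi_1(K_j)$. Then $H$ is the direct limit of the surjections $H_j\to H_{j+1}$. If all $\pi_1(K_j)$ were free, the $H_j$ would be free of non-increasing finite rank. Such groups are Hopfian, so the surjections would eventually be isomorphisms, and $H$ would be free.

So there is a finite connected complex $K$ that immerses in $Y_H$ and has non-free fundamental group. Choose one with the fewest triangles. Delete the edges and vertices that lie in no triangle, and split each remaining vertex into one copy for each component of its link. The group $\pi_1(K)$ is the free product of a free group and the fundamental groups of the resulting components. Passing to a suitable component, we may assume that all links of $K$ are connected and every edge lies in a triangle. By minimality, no edge lies in exactly one triangle, since we could collapse it. Hence all links have minimum degree at least $2$.

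{\em Step 2: small and large vertices.} We measure $\rho$-distances between edges of $K$ through their images in $Y$. Call a vertex {\em small} if the edges through it have $\rho$-diameter at most $R_3$, and {\em large} otherwise. The link of a small vertex $y$ contains a cycle. This gives a wheel in $Y$, centered at the image of $y$, which lies in $\BB_{R_3}(e)$ for each edge $e$ through $y$. By Lemmas~\ref{lem: balls} and \ref{lem: excess}(ii), we obtain:
\begin{itemize}
\item[$(**)$] There are no five small vertices with distinct images in $Y$, each lying on an edge within distance $R_3$ of one fixed edge.
\end{itemize}
If all links were $3$-cycles, $K$ would be the boundary of a tetrahedron, which is simply connected. So some vertex has at least four neighbors. By $(**)$, either this vertex or one of its neighbors is large.

{\em Step 3: the walk.} We start at a large vertex and show that the walk can always be continued to another large vertex. Suppose that we stand at a large vertex $x$. Its link contains a simple path $y_0,\ldots,y_m$ with $\rho(xy_0,xy_m)>R_3$. The function $\varphi(j)=\rho(xy_0,xy_j)$ changes by at most $1$ from one index to the next.

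Consider the numbers $\rho(xy_0,f)$, where $f$ runs over the last $R_2$ edges of the walk, or over all its edges if there are fewer. By the choice of $R_3$, some integer $r\in[0,R_3-35]$ differs from each of them by more than $R_2+35$. Choose $j$ with $\varphi(j)=r$. Then $j+35\le m$, and the $35$ edges $xy_j,\ldots,xy_{j+34}$ are at distance greater than $R_2$ from all these $f$. They have distinct images in $Y$, all within distance $34$ of the first. At most $30$ of the images lie in $\Phi$, by Lemma~\ref{lem: blocked}(iii). At most four of the edges end at a small vertex, by $(**)$. We take one of the remaining edges as the next step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: none}]
Consider the action defined by \eqref{eq: wall metric}. Let $H$ be a finitely generated subgroup that is not free, and lift the walk of Lemma~\ref{lem: find} to $X$. The vertices of the lift lie in finitely many $H$-orbits. By Lemma~\ref{lem: escape}, they form an unbounded set for $d_W$. So one of these orbits is unbounded, and then all $H$-orbits are. This proves the first statement.

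A Kazhdan group is finitely generated, and by Delorme's theorem it has a fixed point in every affine isometric action on a Hilbert space \cite[Section~2.12]{BHV}. So a Kazhdan subgroup of $\pi_1(Y)$ is free, and therefore trivial.
\end{proof}

\end{document}
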